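\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\un}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\pa}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[The Givental and van de Leur actions]
{The Givental and van de Leur actions on Frobenius structures: a short comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted loop group acts on Frobenius structures through Givental's
quantization, and also through van de Leur's construction with multi-component
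KP wave functions. Feigin, van de Leur and Shadrin proved that the two tangent
actions agree. We give a short proof of their theorem. It does not compute the
variation of the wave function, and it uses neither vertex operators nor the
bilinear identity. The theorem is the coefficient of $z^3$ in one application of
the Leibniz rule, the same for both halves of the Lie algebra.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Givental \cite{G1,G2} found an action of the twisted loop group of $GL(n)$ on
formal Gromov-Witten theories, and Y.-P.~Lee \cite{Lee} wrote out its vector
fields. In genus zero these vector fields deform solutions of the WDVV equation.
The same group appears in the work of van de Leur \cite{vdL}, where a twisted
loop $A$ determines a wave function $\Psi$ of the $n$-component KP hierarchy, and
$\Psi$ determines a solution $F$ of the WDVV equation. Replacing $A$ by
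$A\exp(\ve a)$ gives a second deformation of $F$.

Feigin, van de Leur and Shadrin \cite[Theorem~4.4]{FLS} proved that the two
deformations agree to first order in $\ve$; see \cite{BS} for an application and
\cite{SZ} for an analogue for the commutativity equation. Their proof, the only
one we know of, has two stages. First, $\pa\Psi/\pa\ve$ is computed by means of
vertex operators, the adjoint wave function, and the bilinear identity in the
tensor square of the Fock space. Second, the answer is substituted into the
formula for $F$, the motion of the flat coordinates is subtracted, and the
resulting multiple sums are reduced to Lee's expressions. The two halves of the
Lie algebra are treated separately, and several properties of $\Psi$ and $F$ are
imported from \cite{vdL}.

The purpose of this paper is to show that both stages can be omitted. We use two
known ingredients, and reprove each in a few lines. One is the description of
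$\Psi$ as a factor in a Riemann-Hilbert problem. It is implicit in
\cite{vdL,FLS} and is the starting point of \cite{AL} and
\cite[Section~3]{AGLZ}. The other is the expression of the genus zero vector
fields as a residue. This residue is Givental's quadratic Hamiltonian, and it was
written as a variation of $F$ by Chen, Kontsevich and Schwarz \cite{CKS}. The
usual dressing computation based on the first ingredient would shorten only the
first stage (see Remark~\ref{rem:Psi}). Our contribution is the direct passage
from the factorization to the residue in Proposition~\ref{prop:dF}.

\subsection*{The content of the paper}

Here is the argument in outline. Write $M^*(z)=M(-z)^\top$. Van de Leur's flat
coordinates $t$ and potential $F$ are read off from a row vector
$\ta(z)=\sum_{k\ge0}\ta^{(k)}z^k$. This vector has the form
\[
\ta=w\,e^{zX}A\exp(\ve a),
\]
where $X$ is the diagonal matrix of canonical coordinates and $w$ contains no
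positive powers of $z$. Hence
\[
d\ta\,\ta^*=(dw+z\,w\,dX)\,w^*+\ta a\ta^*\,d\ve .
\]
Take the coefficient of $z^3$ and multiply it by $-\frac12$. The left hand side
gives $dF-\ta^{(2)}\cdot dt$, the first term on the right gives zero, and the last
term gives Lee's formula.

Section~\ref{sec:fock} fixes the notation for semi-infinite forms.
Section~\ref{sec:def} defines the two actions and rewrites Lee's formulas. The
factorization is proved in Section~\ref{sec:fact}, and the theorem in
Section~\ref{sec:main}. The proof takes only definitions from \cite{FLS,vdL}.

\section{Semi-infinite forms and twisted loops}\label{sec:fock}

This section contains standard definitions; see \cite{KvdL,vdL}.

\subsection{The Fock space}

Let $V=\C^n((\la))$, and let $e_1,\dots,e_n$ be the standard basis of $\C^n$. The
Fock space $\cF$ has a basis of semi-infinite wedge monomials in the vectors
$e_i\la^k$. The vacuum $|0\ket$ is the wedge of all $e_i\la^k$ with $k\ge0$, and
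every other monomial differs from it in finitely many factors. For $v\in V$ let
$\psi_v$ be the operator $v\wedge{}$. The vacuum has energy $0$, and wedging with
$e_i\la^k$ adds $-k-\frac12$ to the energy. Thus all energies are non-negative.

Let $\bra0|$ and $\bra e_i|$ be the functionals that take the coefficients of the
monomials $|0\ket$ and $e_i\la^{-1}\wedge|0\ket$. Put
\[
\psi_k(z)=\sum_{m\in\Z}\psi_{e_k\la^{-m-1}}\,z^m,\qquad 1\le k\le n.
\]
For each $\omega\in\cF$ the series $\psi_k(z)\omega$ has finitely many negative
powers of $z$. Moreover,
\begin{align}
\psi_k(z)|0\ket&\in\cF[[z]],\label{eq:right}\\
\bra e_i|\psi_k(z)&=\delta_{ik}\bra0|+(\text{negative powers of }z).\label{eq:left}
\end{align}
Indeed, for $m<0$ the vector $e_k\la^{-m-1}$ is already a factor of $|0\ket$. For
$m\ge0$ it is a factor of $e_i\la^{-1}\wedge|0\ket$ only if $m=0$ and $k=i$.

\subsection{The action of loops}

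For a matrix or a row vector $M(z)$ we put $M^*(z)=M(-z)^\top$, so that
$(M_1M_2)^*=M_2^*M_1^*$. A loop $A(z)$ is \emph{twisted} if $AA^*=\Id$. Let
$G_\pm$ be the groups of twisted loops of the form $\Id+\sum_{l>0}A_lz^{\mp l}$;
the signs refer to Givental's variable $\zeta=z^{-1}$. Their Lie algebras are
\[
\g_+=\Bigl\{r=\sum_{l>0}r_lz^{-l}:\ r^*=-r\Bigr\},\qquad
\g_-=\Bigl\{s=\sum_{l>0}s_lz^{l}:\ s^*=-s\Bigr\}.
\]

A loop $M\in GL_n(\C((z)))$ acts on $V$ as multiplication by $M(\la)$. Applying
it to each factor of a wedge gives an operator $\rho(M)$ on $\cF$, defined up to
a scalar, with $\rho(M)\psi_v=\psi_{Mv}\rho(M)$. In terms of generating series
this relation reads
\begin{equation}\label{eq:cov}
\rho(M)\,\psi_k(z)=\sum_{j=1}^n\psi_j(z)\,\rho(M)\,M_{jk}(z).
\end{equation}
An element $bz^p$ of the loop algebra, $p\neq0$, acts on wedges by the Leibniz
rule and lowers the energy by $p$. Exponentiating, we obtain $\rho(R)$ also for
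$R\in G_+$. This operator takes values in the completion of $\cF$ by energy, and
it obeys the same relation.

\section{Lee's vector fields and van de Leur's potential}\label{sec:def}

In this section we define the two objects to be compared. All vectors are rows,
$u\cdot v=uv^\top$, and $\un=(1,\dots,1)$. The coefficient of $z^k$ in a series
$f$ is denoted by $[z^k]f$.

\subsection{The vector fields in genus zero}

Let $Z=\exp\sum_{h\ge0}\hbar^{h-1}F_h$ be a partition function in the variables
$t_k=(t_k^1,\dots,t_k^n)$, $k\ge0$, and put
$\pa_k=(\pa/\pa t_k^1,\dots,\pa/\pa t_k^n)$. In the normalization of \cite{FLS},
the elements $s\in\g_-$ and $r\in\g_+$ act on $Z$ by Lee's operators
\begin{align*}
\widehat s={}&-\frac1{2\hbar}\un s_3\un^\top-\pa_0s_1\un^\top
+\frac1\hbar\sum_k\un s_{k+2}t_k^\top\\
&+\sum_{k,l}\pa_ks_lt_{k+l}^\top
+\frac1{2\hbar}\sum_{k,m}(-1)^kt_ks_{k+m+1}t_m^\top,\\
\widehat r={}&-\sum_l\pa_{l+1}r_l\un^\top+\sum_{k,l}\pa_{k+l}r_lt_k^\top
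+\frac\hbar2\sum_{k,m}(-1)^{m+1}\pa_kr_{k+m+1}\pa_m^\top,
\end{align*}
where $k,m\ge0$ and $l\ge1$.

Let $F$ be the restriction of $F_0$ to $t_1=t_2=\dots=0$. Its variation $a.F$
under $a\in\g_\pm$ is the same restriction of the coefficient of $\hbar^{-1}$ in
$Z^{-1}\widehat aZ$. Put
\[
\ta^{(0)}=\un,\qquad\ta^{(1)}=t_0,\qquad
\ta^{(k+2)}=\pa_kF_0\big|_{t_1=t_2=\dots=0}.
\]
To leading order in $\hbar$, each $\pa_k$ is simply replaced by
$\hbar^{-1}\ta^{(k+2)}$. So the genus zero no-descendants restriction of Lee's
formulas is
\begin{align}
s.F={}&-\tfrac12\ta^{(0)}s_3\ta^{(0)\top}+\ta^{(0)}s_2\ta^{(1)\top}
-\ta^{(2)}s_1\ta^{(0)\top}+\tfrac12\ta^{(1)}s_1\ta^{(1)\top},\label{eq:sF}\\
(r_lz^{-l}).F={}&-\ta^{(l+3)}r_l\ta^{(0)\top}+\ta^{(l+2)}r_l\ta^{(1)\top}
\label{eq:rF}\\
&+\frac12\sum_{\substack{i+j=l+3\\ i,j\ge2}}(-1)^{j+1}\ta^{(i)}r_l\ta^{(j)\top}.
\notag
\end{align}
Both tangent actions are linear in $a$ and, as in \cite{FLS}, an infinite sum
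$r\in\g_+$ acts term by term. From now on, therefore, $a$ is an element of $\g_-$
or a monomial $r_lz^{-l}\in\g_+$.

\begin{lem}\label{lem:Lee}
For any series of row vectors $\ta=\sum_{k\ge0}\ta^{(k)}z^k$, the right hand
sides of \eqref{eq:sF} and \eqref{eq:rF} are equal to
$-\frac12[z^3]\,\ta a\ta^*$, with $a=s$ and $a=r_lz^{-l}$ respectively.
\end{lem}

\begin{proof}
Write $a=\sum_pa_pz^p$. Then
\[
-\frac12[z^3]\,\ta a\ta^*=\frac12\sum_{i,j\ge0}T_{ij},\qquad
T_{ij}=(-1)^{j+1}\ta^{(i)}a_{3-i-j}\ta^{(j)\top},
\]
and $T_{ij}=T_{ji}$ because $a_p^\top=(-1)^{p+1}a_p$. For $a=s$ we get
$\frac12T_{00}+T_{01}+T_{20}+\frac12T_{11}$, which is \eqref{eq:sF}. For
$a=r_lz^{-l}$ we get $T_{l+3,0}+T_{l+2,1}+\frac12\sum_{i,j\ge2}T_{ij}$, which is
\eqref{eq:rF}.
\end{proof}

\subsection{The Frobenius structure of a twisted loop}\label{sec:vdL}

Let $A=RB$, where $R\in G_+$ and $B$ is a twisted loop with entries in
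$\C((z))$, and put $\rho(A)=\rho(R)\rho(B)$. This covers the groups $G_\pm$ of
\cite{FLS}, the products $G_+G_-$, and the Laurent polynomial loops of
\cite{vdL}. Let $X=\mathrm{diag}(x_1,\dots,x_n)$ and $g=e^{zX}A$. The
tau-function and the wave function of $A$ are
\begin{equation}\label{eq:Psi}
\tau=\bra0|\rho(g)|0\ket,\qquad
\Psi_{ik}(z)=\tau^{-1}\bra e_i|\rho(g)\psi_k(z)|0\ket .
\end{equation}
The scalar ambiguity of $\rho$ cancels in $\Psi$. In the notation of \cite{FLS}
we have $\psi_k=\psi^{+(k)}$, $x_i=x_1^{(i)}$, and
$\bra e_i|\rho(e^{zX})=\bra0|\Gamma_+(x)Q_i^{-1}$. We have set the higher KP
times to zero, as is done there in the definition of the Frobenius structure.

By \eqref{eq:right} we can write $\Psi=\sum_{k\ge0}\Psi_kz^k$. The deformed flat
coordinates, the flat coordinates, and the potential of $A$ are defined by
\begin{equation}\label{eq:F}
\begin{gathered}
\ta=\sum_{k\ge0}\ta^{(k)}z^k=\un\Psi_0^\top\Psi,\qquad t=\ta^{(1)},\\
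F=\tfrac12\bigl(t\cdot\ta^{(2)}-\un\cdot\ta^{(3)}\bigr).
\end{gathered}
\end{equation}
The construction presupposes that $\tau$ and $\det(\pa t/\pa x)$ do not vanish
identically, and it regards $F$ as a function of $t$. This function solves the
WDVV equation \cite{AKV,vdL}, a fact that we shall not use. As in \cite{FLS},
Lee's variation $a.F$ of this Frobenius structure is given by \eqref{eq:sF} and
\eqref{eq:rF} with the vectors $\ta^{(k)}$ of \eqref{eq:F}.

\section{Factorization in the KP picture}\label{sec:fact}

We now replace $A$ by $A\exp(\ve a)$ in \eqref{eq:Psi} and \eqref{eq:F}, and
compute modulo $\ve^2$. Thus
\begin{equation}\label{eq:g}
g=e^{zX}A\,(\Id+\ve a),\qquad gg^*=\Id,
\end{equation}
and $\rho(g)$ is the product of the operators of the factors.

Let us say where our series are multiplied. If $R=\Id$, then $\rho(g)$ maps $\cF$
to $\cF[x,\ve]$, and we work over the field $\C(x)((z))$ with $\ve$ adjoined. In
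general we replace $R(z)$ by the twisted loop $R(z/q)$, where $q$ is a formal
variable, and work over $\C(x)((z))((q))$. We may put $q=1$ at the end. Indeed,
in \eqref{eq:Psi} each power of $q$ raises the energy by one, and afterwards only
the powers of $x$ lower it, by one each. So $\tau$ and the entries of
$\tau\Psi_k$ belong to $\C[q,\ve][[x]]$. After multiplication by a power of
$\tau$, our goal \eqref{eq:dF} is a polynomial relation among finitely many of
these series and their first derivatives, and such a relation specializes to
$q=1$.

\begin{prop}\label{prop:fact}
We have $\Psi=Ng$, where $N-\Id$ contains only negative powers of $z$. Moreover,
$\Psi\Psi^*=\Id$ and $\ta^{(0)}=\un$.
\end{prop}

\begin{proof}
Put $N_{ij}=\tau^{-1}\bra e_i|\psi_j(z)\rho(g)|0\ket$. Then $\Psi=Ng$ by
\eqref{eq:cov}, and $N$ has the stated form by \eqref{eq:left}. Since $gg^*=\Id$,
we get $\Psi\Psi^*=NN^*$. The left hand side has no negative powers of $z$, and
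the right hand side is $\Id$ plus negative powers. So both are equal to $\Id$. In
particular $\Psi_0$ is orthogonal, and $\ta^{(0)}=\un\Psi_0^\top\Psi_0=\un$.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $d$ be the differential with respect to $x_1,\dots,x_n$ and $\ve$, taken at
$\ve=0$.

\begin{prop}\label{prop:dF}
We have
\begin{equation}\label{eq:dF}
dF=\ta^{(2)}\cdot dt-\tfrac12\bigl([z^3]\,\ta a\ta^*\bigr)\,d\ve .
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:fact} we have $\ta=wg$, where the row vector
$w=\un\Psi_0^\top N$ contains no positive powers of $z$. By \eqref{eq:g},
\[
d\ta=(dw+z\,w\,dX)\,g+\ta a\,d\ve .
\]
Multiply on the right by $\ta^*=g^*w^*$ and use $gg^*=\Id$:
\[
d\ta\,\ta^*=(dw+z\,w\,dX)\,w^*+\ta a\ta^*\,d\ve .
\]
Now compare the coefficients of $z^3$. The first term on the right has degree at
most one in $z$, so it does not contribute. On the left, since $\ta^{(0)}=\un$ is
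constant, we get
\[
\un\cdot d\ta^{(3)}-t\cdot d\ta^{(2)}+\ta^{(2)}\cdot dt ,
\]
which is $2\,\ta^{(2)}\cdot dt-2\,dF$ by \eqref{eq:F}.
\end{proof}

The theorem of Feigin, van de Leur and Shadrin is the $d\ve$-component of this
identity.

\begin{thm}
Let $A$ be a twisted loop as in Section~\ref{sec:vdL}, and let $a\in\g_\pm$.
Write the potential $F$ of $A\exp(\ve a)$ as a function of $\ve$ and of its own
flat coordinates $t$. Then
\[
\left.\frac{\pa F}{\pa\ve}\right|_{\ve=0}=a.F,
\]
where $a.F$ is the genus zero no-descendants restriction
\eqref{eq:sF}, \eqref{eq:rF} of Lee's formulas.
\end{thm}

\begin{proof}
The derivative of $F$ with respect to $\ve$ at fixed $t$ is the coefficient of
$d\ve$ in the expansion of $dF$ in the basis $dt^1,\dots,dt^n,d\ve$. By
Proposition~\ref{prop:dF} it equals $-\frac12[z^3]\,\ta a\ta^*$, and this is
$a.F$ by Lemma~\ref{lem:Lee}.
\end{proof}

\begin{rem}\label{rem:Psi}
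Two inputs of the proof in \cite{FLS} become by-products. The $dt$-components of
\eqref{eq:dF} give $\pa F/\pa t^\mu=\ta^{(2)}_\mu$. Next, let a dot denote the
$\ve$-derivative at fixed $x$. Proposition~\ref{prop:fact} gives
$\dot\Psi\Psi^*=\dot NN^*+\Psi a\Psi^*$. Here $\dot\Psi\Psi^*$ has no negative
powers of $z$, while $\dot NN^*$ has only negative ones. Therefore
\[
\dot\Psi=\Psi a-(\Psi a\Psi^*)_-\Psi,
\]
where $(\ )_-$ keeps the negative powers. This is Proposition~3.2 and Theorem~3.3
of \cite{FLS}, with the higher times set to zero.
\end{rem}

\begin{rem}
The proof was suggested by the geometry of \cite{G2}. In the variable
$\zeta=z^{-1}$, the pairing $[z^3]\,uv^*$ is, up to sign, Givental's symplectic
form evaluated on $\zeta u$ and $\zeta v$. Formula \eqref{eq:dF} is then the
Hamilton-Jacobi equation for the quadratic Hamiltonian of $a$, restricted to the
small phase space.
\end{rem}

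\end{document}
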